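# Founded semantics with closed predicates, below the quadratic bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Liu and Stoller proved that founded semantics can be computed in time linear in the ground program when no predicate is closed. With closed predicates, which subsume the well-founded semantics, their bound is quadratic. For rules with $k$ variables over $N$ constants, this is $O(N^{2k})$.

We improve this to $O(N^{2k-2})$ for every $k\ge3$. The time is $O(N^k\log N)$ if $k=2$ or if all closed predicates are unary. The exponent $2k-2$ can be lowered for some $k\ge 3$ if and only if all propositional well-founded models can be computed in truly subquadratic time, which remains open.

For ground programs we improve the bounds of Van Gelder, of Berman, Schlipf and Franco, and of Lonc and Truszczyński. In particular, we obtain almost-linear time for linear recursion and for programs with polynomial-size proof trees.

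## 1. Previous and new results

All algorithms below are deterministic and run on a word RAM with logarithmic word size.

### Previous results

Liu and Stoller [LS] compute the founded model in linear time without closed predicates, and in quadratic time with them. If all predicates are closed, the founded model is the well-founded model [VRS].

For a ground program with $n$ atoms, $r$ rules and size $m$, the best published bounds I know for the well-founded model are:

- $O(nm)$ in general, by Van Gelder [VG];
- $O(m+n^{4/3}r^{2/3})$ with at most two positive body atoms per rule, by Berman, Schlipf and Franco [BSF];
- $O(m+n^2)$ with at most one positive body atom per rule, by Lonc and Truszczyński [LT].

The problem is closely related to Büchi games. A game with $v$ vertices can be solved in time $O(v^2)$ [CH], and in time $O(v^2/\log v)$ when the out-degree is bounded [CJH]. The natural game for a program has a vertex for every rule, so these bounds are essentially quadratic in $r$.

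Now fix a program with $k$ variables per rule and closed predicates of arity at most $\alpha\le k$. The standard iteration takes $O(N^\alpha)$ rounds, each costing $O(N^k)$. I know of no general bound with an exponent smaller than $k+\alpha$.

### New results

A *$k$-variable program* is a fixed set of rules and declarations in the core language of [LS], Datalog with unrestricted negation, with at most $k$ variables per rule and all arities at most $k$. Its input is a set of facts, and $N\ge2$ is the total number of constants.

**Theorem 1.** Let $k\ge2$ and $\alpha\ge1$, and put $a=\min(\alpha,k-1)$. The founded model of a $k$-variable program whose closed predicates have arity at most $\alpha$ can be computed in time
$$O\big(N^{k+a-1}+N^k\log N\big).$$
This is $O(N^{2k-2})$ for $k\ge3$, and $O(N^k\log N)$ if $k=2$ or $\alpha=1$.

For ground programs, only positive recursion matters. Draw an edge from the head of each rule to each closed atom that occurs positively in its body. A *component* is a strongly connected component of this graph. An atom is *recursive* if it lies on a cycle, possibly a loop.

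For a rule $\rho$, let $\operatorname{rec}(\rho)$ be the set of its closed positive body atoms that lie in the component of its head. From now on:

- $n$ is the number of recursive atoms;
- $r$ is the number of distinct pairs $(\operatorname{head}(\rho),\operatorname{rec}(\rho))$ with a recursive head;
- $d=\max_\rho|\operatorname{rec}(\rho)|$.

Thus $n\le r\le m$. These parameters are no larger than their counterparts in the earlier bounds.

**Theorem 2.** The founded model of a ground program with arbitrary declarations, and in particular the well-founded model, can be computed within each of the following bounds.

- **(a)** $O(m+nr)$.
- **(b)** $O\big(m+n^{1+1/d}r^{1-1/d}+r\log (2n)\big)$, for each fixed $d\ge1$.
- **(c)** $\kappa\, m^{1+o(1)}$, where $\kappa$ is the Strahler number of the program, defined in Section 6. The algorithm need not know $\kappa$. If $d\le1$ then $\kappa=1$, and polynomial-size proof trees give $\kappa=O(\log m)$.

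The table compares the bounds, omitting logarithmic factors.

| Class | Previous | New |
|---|---|---|
| $k$ variables | $N^{2k}$ | $N^{2k-2}$ |
| $k$ variables, closed arity $\alpha<k$ | $N^{k+\alpha}$ | $N^{k+\alpha-1}$ |
| all ground programs | $nm$ | $m+nr$ |
| fixed $d\ge3$ | $nm$ | $m+nr\,(n/r)^{1/d}$ |
| two positive body atoms | $m+n^{4/3}r^{2/3}$ | $m+n^{3/2}r^{1/2}$ |
| one positive body atom | $m+n^2$ | $m^{1+o(1)}$ |

The last row is a polynomial improvement whenever $m\le n^{2-\varepsilon}$.

I do not obtain $O(m^{2-\varepsilon})$ time for all ground programs. The next theorem shows that this open problem is the only obstacle to lowering the exponent $2k-2$.

**Theorem 3.** The following are equivalent.

1. For some $\varepsilon>0$, the well-founded model of every ground program can be computed in time $O(m^{2-\varepsilon})$.
2. For some $k\ge3$ and $\varepsilon>0$, the founded model of every $k$-variable program can be computed in time $O(N^{2k-2-\varepsilon})$.

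Either statement implies that Büchi games with $m$ edges can be solved in time $O(m^{2-\varepsilon})$ for some $\varepsilon>0$.

### Ideas used from elsewhere

Searching sparsified instances at increasing scales, and charging the search to the set it finds, follows Chatterjee and Henzinger [CH]. Searching for small sets first is also the idea of [LT].

Our sparsifier is a sunflower-type hitting-set kernel. Bannach, Heinrich, Reischuk and Tantau [BHRT] showed how to maintain hitting-set kernels dynamically. We need a version whose size depends on the number of variables rather than the number of body atoms, and we prove it from scratch.

Section 6 combines layering by Strahler number, as in [EKL], with decremental reachability. Decremental graph algorithms were used similarly for Markov decision processes in [CDHS].

## 2. From founded to well-founded semantics

A ground rule has the form $h\leftarrow B^+,\ \mathrm{not}\ B^-$, where $B^+$ and $B^-$ are sets of atoms. Facts are rules with empty bodies. The size $m$ is the number of atoms plus the total length of the rules.

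Let $(T,F)$ be a pair of sets of atoms. The literal $b$ is true if $b\in T$ and false if $b\in F$. For $\mathrm{not}\ b$ the roles are reversed. A set $U$ is *unfounded* if every rule with head in $U$ has a false body literal or a positive body atom in $U$.

The *well-founded model* is the least pair satisfying:

- **(W1)** The head of every rule with a true body is in $T$.
- **(W2)** Every unfounded set is contained in $F$.

In this model, $T\cap F=\emptyset$, every atom of $T$ heads a rule with a true body, and $F$ is unfounded [VRS].

Write $\operatorname{lm}(H)$ for the least model of a Horn program $H$. It is computable in linear time [DG]. The *reduct* $P^X$ is obtained from $P$ by deleting the rules with $B^-\cap X\ne\emptyset$ and erasing the remaining negative literals. Put
$$X_0=\emptyset,\qquad X_{i+1}=\operatorname{lm}(P^{X_i}).\tag{1}$$
The true atoms of the well-founded model are $\bigcup_i X_{2i}$, and the non-false atoms are $\bigcap_iX_{2i+1}$ [VG].

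In [LS], each predicate has one of four declarations. We call them *certain*, *open* (uncertain and not complete), *complete* (uncertain and complete, but not closed), and *closed*. Certain predicates depend only on certain predicates, and their rules are stratified.

Unrolling the fixed points in their definition of *FoundedClosed*, the *founded model* is the least pair that gives the certain atoms their stratified values and satisfies (W1) and:

- **(F1)** A complete atom is in $F$ if each of its rules has a false body literal.
- **(F2)** Every unfounded set of closed atoms is contained in $F$.

As in the informal definition of self-falsity in [LS], (F2) applies to closed atoms only. Their completion rules are instances of (F2) with singleton sets.

**Lemma 4.** In linear time, a ground program with declarations can be transformed into a program $P$ whose well-founded model, restricted to the original atoms, is the founded model. The positive body occurrences in $P$ are exactly the original positive body occurrences of closed atoms.

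*Proof.* Evaluate the certain atoms stratum by stratum. Replace their rules by facts for the true ones, and regard them as complete. For each open atom $b$, add $b\leftarrow b$ and regard $b$ as complete. The new instances of (W1) and (F1) for $b$ are tautologies. Neither step changes the founded model.

Next, for each complete atom $b$, add a new atom $b'$ with the single rule $b'\leftarrow\mathrm{not}\ b$. Replace every positive body occurrence of $b$ by $\mathrm{not}\ b'$. The result is $P$.

In the well-founded model of $P$, the atom $b'$ is true exactly when $b$ is false, and false exactly when $b$ is true. Each original literal therefore has the value of its translation. So the restriction of this model satisfies (W1), (F1) and (F2), and contains the founded model.

Conversely, extend the founded model by giving each $b'$ the opposite value to $b$. The extension satisfies (W1) for $P$. Let $U$ be unfounded in $P$ with respect to this extension.

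Only closed atoms occur positively, so the closed atoms of $U$ form an unfounded set. They are false by (F2). Hence every rule with head in $U$ has a false literal. The complete atoms of $U$ are then false by (F1). If $b'\in U$, then $b$ is true, so $b'$ is false. The extension thus satisfies (W2), and contains the well-founded model. ∎

From now on we compute the well-founded model of $P$.

## 3. Reduction to a deletion process

Let $H$ be a Horn program on an atom set $V$. A *trap* is a set $U\subseteq V$ such that every rule with head in $U$ has a body atom in $U$. The set $V\setminus\operatorname{lm}(H)$ is a trap. By induction on derivations, it contains every trap.

A *deletion process* on $H$ is an online sequence of the following operations.

- Delete a rule.
- Delete an atom, together with all rules that mention it.
- *Query:* return a nonempty subset of $V\setminus\operatorname{lm}(H)$, or report that $\operatorname{lm}(H)=V$.

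Returned atoms are deleted before the next query. A report that $\operatorname{lm}(H)=V$ ends the process.

Let $H(P)$ be the Horn program on the recursive atoms consisting of the $r$ distinct rules $\operatorname{head}(\rho)\leftarrow\operatorname{rec}(\rho)$. Order the components so that positive body atoms come no later than heads.

**Lemma 5.** The well-founded model of $P$ can be computed in time $O(m)$ plus the time of one deletion process on $H(P)$.

*Proof.* Start with $T=F=\emptyset$. Call a rule *live* if its head is not false and none of its body literals is false. Let $V$ be the set of non-false recursive atoms. Let $H$ consist of the rules of $H(P)$ that come from live rules.

Apply these two steps as long as possible:

1. Add the head of a rule with a true body to $T$.
2. Add an atom with no live rule to $F$.

When neither step changes anything, make a query. Add the returned atoms to $F$ and continue, or stop if there are none.

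Duplicate rules of $H(P)$ are identified initially by radix sorting. With occurrence lists and counters, all work outside the deletion process takes $O(m)$ time.

An atom added in step 2 forms an unfounded singleton, and every trap of $H$ is unfounded in $P$. So $(T,F)$ always lies within the well-founded model.

At termination, (W1) holds. Suppose $U$ is unfounded and $U'=U\setminus F$ is nonempty. Let $S$ be the first component meeting $U'$. Every $v\in U'\cap S$ has a live rule. Each live rule for $v$ has a positive body atom in $U'$, and this atom must lie in $S$. Hence $U'\cap S$ is a nonempty trap of $H$, contradicting the last query. So (W2) holds as well. ∎

### Proof of Theorem 2(a)

Call an atom *$t$-rare* if it occurs in at most $t$ bodies of the current $H$. Let $U_t$ be the greatest trap consisting of $t$-rare atoms.

We can compute $U_t$ in time $O(nt)$. Start with the set $U$ of all $t$-rare atoms and scan their occurrence lists. For each rule encountered, count its body atoms in $U$. For each head, count the distinct rules encountered. Comparing this with its total number of rules tells us whether it heads a rule that was not encountered.

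Now repeatedly remove from $U$ any atom that heads an unencountered rule or a rule with count zero. On each removal, decrement the counts along that atom's occurrence list. What remains is $U_t$.

To answer a query, try $t=1,2,4,\dots$ and return the first nonempty $U_t$. If $U_t$ is empty for some $t\ge r$, there is no nonempty trap.

A query that succeeds at $t$ costs $O(nt)$. If $t=1$, charge this to a returned atom. Otherwise $U_{t/2}=\emptyset$, so some returned atom occurs in more than $t/2$ bodies. All those rules are then deleted, and we charge $O(n)$ to each. The final query costs $O(nr)$. Including the upkeep of the lists, the total is $O(m+nr)$. ∎

## 4. Sparsifying a Horn program under deletions

A *group* of width $e$ and multiplicity $c$ consists of:

- a head atom $v$;
- a family of $e$-element sets, called *keys*;
- a set of *triggers* $(Y,u)$, where $Y$ is a finite set and $u$ is an atom, with each atom in at most $c$ triggers.

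Define
$$\beta(C)=\{u:\ (Y,u)\text{ is a trigger for some }Y\subseteq C\}.$$
The key $X$ represents the rule $v\leftarrow\beta(X)$. Note that $\beta$ is monotone.

In our applications, $e$ and $c$ are constants and the triggers are implicit. When $C$ is a subset of a key, $\beta(C)$ has constant size and is computable in constant time.

**Lemma 6.** Consider a group with $p$ keys and an integer $t\ge1$. Under deletions of keys, we can maintain in total time $O(p)$ a family $\mathcal K$ of $O(t^e)$ subsets of current keys such that:

1. Every current key contains a member of $\mathcal K$.
2. If $|U|\le t$ and $U$ meets $\beta(X)$ for every current key $X$, then $U$ meets $\beta(C)$ for every $C\in\mathcal K$.

The constants do not depend on $t$.

*Proof.* Put $K=2ct+1$. Give a set $C$ the weight $w(C)=K^{e-|C|}$. We maintain families $\mathcal A_e,\dots,\mathcal A_0$, where $\mathcal A_e$ is the family of current keys and $\mathcal K=\mathcal A_0$. Members of $\mathcal A_j$ have size at least $j$. Define the load
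$$\ell_j(C)=\sum_{X\in\mathcal A_j,\ X\supseteq C}w(X).$$

For $j<e$, each $j$-element set $C$ is *light* or *heavy*, and is initially light. It becomes heavy when $\ell_{j+1}(C)\ge2w(C)$. It becomes light again when $\ell_{j+1}(C)<w(C)$. Set
$$\mathcal A_j=\{\text{heavy }j\text{-sets}\}\ \cup\ \{X\in\mathcal A_{j+1}:X\text{ contains no heavy }j\text{-set}\}.$$
We initialize by inserting the keys one at a time.

A heavy set has positive load. By downward induction, every member of $\mathcal A_j$ is contained in a current key, and every current key contains a member of $\mathcal A_j$. This proves property 1.

*Size.* We claim that, once an update has been fully processed,
$$\ell_j(C)\le2w(C)\qquad\text{whenever }j\le|C|\le e.\tag{2}$$
For $j=e$ this holds because keys are distinct. Let $j<e$.

- If $|C|>j$, then $\ell_j(C)\le\ell_{j+1}(C)$, and induction applies.
- If $|C|=j$ and $C$ is light, then $\ell_j(C)\le\ell_{j+1}(C)<2w(C)$.
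- If $|C|=j$ and $C$ is heavy, then $C$ is the only member of $\mathcal A_j$ containing $C$.

This proves (2). All weights are at least 1, so $|\mathcal K|\le\ell_0(\emptyset)\le2K^e$.

*Property 2.* Assume inductively that $U$ meets $\beta(X)$ for every $X\in\mathcal A_{j+1}$. Suppose that $U\cap\beta(C)=\emptyset$ for some heavy $j$-set $C$.

There are at most $ct$ triggers $(Y,u)$ with $u\in U$, and none has $Y\subseteq C$. For each of them choose $y_Y\in Y\setminus C$. Every member of $\mathcal A_{j+1}$ contains one of these sets $Y$. So every member containing $C$ contains some $C\cup\{y_Y\}$. By (2),
$$\ell_{j+1}(C)\le\sum_Y\ell_{j+1}(C\cup\{y_Y\})\le ct\cdot2K^{e-j-1}<K^{e-j}=w(C).$$
This contradicts the heaviness of $C$.

*Time.* Every set involved is a subset of an initial key. Give these at most $2^ep$ sets identifiers by radix sorting. (With several groups, sort them all together.) For each $j$-set, store its load, its status, and a doubly linked list of the members of $\mathcal A_{j+1}$ containing it.

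Process insertions into and deletions from $\mathcal A_{j+1}$ one at a time. Each is passed on to $\mathcal A_j$ if the updated set contains no heavy $j$-set. Each also changes at most $2^e$ loads, and may cause status changes.

When $C$ changes status, $\ell_{j+1}(C)<3w(C)$, since a single update has weight at most $w(C)$. The status change affects only $C$ and the sets on its list. It therefore takes $O(w(C))$ time and causes updates of $\mathcal A_j$ of total weight at most $4w(C)$.

Since the previous status change of $C$, or since the start, its load has changed by at least $w(C)$. Let $W_j$ be the total weight of all updates ever made to $\mathcal A_j$. Charging each status change to these load changes gives
$$W_j\le(1+4\cdot2^e)\,W_{j+1}.$$
The time spent maintaining $\mathcal A_j$ is likewise $O(W_{j+1})$. Finally, $W_e\le2p$, so the total time is $O(p)$. ∎

**Lemma 7.** Let $H$ have at most $M$ atoms. Suppose its rules are partitioned into groups $g$ of bounded widths $e_g$ and bounded multiplicities. Let $e\ge1$ be a constant and let $\tau\ge1$. Suppose that $H$ has $O(M\tau^e)$ rules, and that
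$$\sum_g t^{e_g}=O(Mt^e)\qquad\text{for }1\le t\le\tau.$$
Then a deletion process on $H$ can be run in time
$$O\big(M\tau^e\log(2\tau)+M^2\tau^{e-1}\big).$$

*Proof.* For every power of two $t\le\tau$, apply Lemma 6 to every group. This accounts for the first term.

Let $H_t$ consist of the rules $v\leftarrow\beta(C)$ with $C\in\mathcal K$, over all groups. It has size $O(Mt^e)$. By property 1 and the monotonicity of $\beta$, every trap of $H_t$ is a trap of $H$. By property 2, every trap of $H$ of size at most $t$ is a trap of $H_t$.

To answer a query, compute the greatest traps of $H_1,H_2,H_4,\dots$ in turn, and finally that of $H$. Return the first nonempty one.

Suppose the query succeeds at $H_t$. Its cost is $O(Mt^e)$, by a geometric sum. The returned set has more than $t/2$ atoms. This is clear for $t=1$. For $t>1$, a set of at most $t/2$ atoms would also have been a trap of $H_{t/2}$.

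Similarly, a query that succeeds only at $H$ costs $O(M\tau^e)$ and returns more than $\tau/2$ atoms.

In both cases the cost per returned atom is $O(M\tau^{e-1})$. Each atom is returned at most once. The one unsuccessful query costs $O(M\tau^e)$. ∎

### Proof of Theorem 2(b)

Group the rules of $H(P)$ by head. The key of a rule is its body, padded to size $d$ with dummy elements. The triggers are $(\{u\},u)$ for the atoms $u$.

Apply Lemma 7 with $M=n$, $e=d$ and $\tau=(r/n)^{1/d}$. Since $r=O(n^{d+1})$, we have $\tau=O(n)$. The deletion process takes time $O(r\log(2n)+n^{1+1/d}r^{1-1/d})$. Lemmas 4 and 5 finish the proof. ∎

## 5. Proof of Theorem 1

Ground the program and apply Lemmas 4 and 5. This takes $O(N^k)$ time and leaves a deletion process on a Horn program $H$ over closed atoms.

The *support* of a ground atom or rule is the set of its constants that do not occur in the fixed rules of the program. Every rule of $H$ has support of size at most $k$. Since the signature is fixed, only $O(1)$ atoms and $O(1)$ distinct Horn rules have any given support.

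Call an atom of $H$ *wide* if its support has size $k$, and *narrow* otherwise. Narrow atoms have support of size at most $a$, so there are $O(N^a)$ of them. A wide atom with support $Z$ occurs only in rules whose support is exactly $Z$.

### Eliminating wide atoms

Let $H_Z$ be the set of current rules with support $Z$. Let $A_Z$ be the set of narrow atoms that occur in the initial $H_Z$. For a set $B$ of narrow atoms, let $\operatorname{cl}_Z(B)$ be its closure under those rules of $H_Z$ that have wide heads.

Define a Horn program $H^\circ$ on the undeleted narrow atoms. It contains $v\leftarrow B$ whenever, for some $Z$,

- $B$ is a set of undeleted atoms of $A_Z$, and
- some rule of $H_Z$ has the narrow head $v$ and has its body in $\operatorname{cl}_Z(B)$.

Each $Z$ contributes $O(1)$ rules. Its contribution can only shrink, and needs recomputing only $O(1)$ times. So $H^\circ$ has $O(N^k)$ rules and undergoes only deletions. Counting the contributions to each rule, we maintain it in total time $O(N^k)$.

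We claim that $\operatorname{lm}(H^\circ)$ is the set of narrow atoms of $\operatorname{lm}(H)$. Every rule of $H^\circ$ is a consequence of $H$, which gives one inclusion.

For the other, put $I=\operatorname{lm}(H^\circ)$ and $J=I\cup\bigcup_Z\operatorname{cl}_Z(I\cap A_Z)$. Consider a rule of $H_Z$ whose body lies in $J$. Its wide atoms have support $Z$, so its body lies in $\operatorname{cl}_Z(I\cap A_Z)$. If its head is wide, the head lies in that closure too. If its head $v$ is narrow, then $v\leftarrow I\cap A_Z$ is a rule of $H^\circ$, so $v\in I$. Thus $J$ is a model of $H$ with narrow part $I$, which proves the claim.

We also keep a list of the undeleted wide atoms $u$ with $u\notin\operatorname{cl}_Z(A_Z)$, where $Z$ is the support of $u$. This costs $O(1)$ per support in total. No listed atom is in $\operatorname{lm}(H)$, since it is underivable even when all narrow atoms are given.

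To answer a query on $H$, return a listed atom if there is one. Otherwise query $H^\circ$. By the claim, any atoms it returns are underivable in $H$. If it returns none, all narrow atoms are derivable in $H$. Since the list is empty, so are all wide atoms.

### Grouping the rules of $H^\circ$

In each initial rule of $H^\circ$, replace the support constants by distinct variables from $x_1,\dots,x_k$. This gives one of $O(1)$ *patterns*. Group together the rules with the same pattern and the same ground head.

The key of a rule is its assignment to the variables not in the head, written as a set of (variable, constant) pairs. For every body atom of the pattern and every assignment $Y$ to that atom's non-head variables, take the trigger $(Y,u)$, where $u$ is the resulting ground atom.

Then $\beta(X)$ is the body of the rule with key $X$. A ground atom and a body position determine $Y$, so the multiplicity is bounded.

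For each $i\le a$, there are $O(N^i)$ groups whose head has support of size $i$. Each has width at most $k-i$. Hence, for $1\le t\le N$,
$$\sum_g t^{e_g}=O\Big(\sum_{i\le a}N^it^{k-i}\Big)=O(N^at^{k-a}).$$

Apply Lemma 7 with $M=\Theta(N^a)$, $e=k-a\ge1$ and $\tau=N$. The total time is
$$O\big(N^k\log N+N^{2a}N^{k-a-1}\big)=O\big(N^k\log N+N^{k+a-1}\big).\qquad∎$$

## 6. Proof of Theorem 2(c)

The *Strahler number* of a leaf is 1. That of an internal node is the maximum over its children, plus one if the maximum is attained at least twice. A tree with Strahler number $j$ has at least $2^{j-1}$ leaves.

In a *proof tree* for a Horn program, each node and its children form the head and body of a rule. To *prune* a proof tree of $v$, discard every subtree whose root lies outside the component of $v$.

The *Strahler number* $\kappa$ of $P$ is the least positive integer with the following property. For every set $X$, every recursive atom in $\operatorname{lm}(P^X)$ has a proof tree in $P^X$ whose pruning has Strahler number at most $\kappa$.

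If $d\le1$, pruned trees are paths, so $\kappa=1$. If, in every reduct, each derivable atom has a proof tree with $m^{O(1)}$ leaves, then $\kappa=O(\log m)$. This condition is the polynomial fringe property of [UV], applied to the reducts.

We use the following result.

> **Decremental reachability [B+].** In a directed graph with $m$ edges undergoing edge deletions, the set of vertices reachable from a fixed source can be maintained explicitly and deterministically in total time $m^{1+o(1)}$.

### Layers

Let $H$ and $V$ be as in Lemma 5, and put $L_0=\emptyset$. For $j\ge1$, form a graph $G_j$ on the atoms and a source $s$, with these edges:

- $s\to v$ for each fact $v$ of $H$;
- $b\to v$ for each rule $v\leftarrow B$ of $H$ and each $b\in B$ with $B\setminus\{b\}\subseteq L_{j-1}$.

Parallel edges may be subdivided. Let $L_j$ be the set of atoms reachable from $s$ in $G_j$.

By induction, $L_{j-1}\subseteq L_j\subseteq\operatorname{lm}(H)$. Moreover, $L_j$ contains every atom that has a proof tree in $H$ with Strahler number at most $j$. This follows by induction on the tree, since at most one child of the root has Strahler number $j$.

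Each $G_j$ has $O(m)$ edges and only loses edges. To detect the losses, count for each rule its body atoms outside $L_{j-1}$. The rule's edges change only when this count reaches 1 or 2, or when the rule is deleted. So each layer can be maintained in total time $m^{1+o(1)}$.

### Queries

Maintain layers $L_1,\dots,L_q$, starting with $q=1$. Keep $D=V\setminus L_q$ in a heap ordered by component.

If $D$ is empty, report that $\operatorname{lm}(H)=V$. Otherwise let $S$ be the first component meeting $D$. Scan the rules with heads in $D\cap S$ to test whether $D\cap S$ is a trap. If it is, return it. If it is not, build one more layer on the current $H$ and repeat.

A successful test scans only rules that are about to be deleted. A failed test costs $O(m\log m)$, including the rebuilding of the heap, and adds a layer. It therefore suffices to prove that no test fails once $q\ge\kappa$.

Let $(T,F)$ be the current pair in Lemma 5, and put $R=\operatorname{lm}(P^T)$.

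**Step 1: $R\cap F=\emptyset$ at all times.** Enlarging $T$ only shrinks $R$. Atoms enter $F$ only as members of an unfounded set $U$. Suppose $U$ met $R$, and take the first atom of $U$ derived in $P^T$. By the invariant, the rule deriving it has no false literal. It also has no positive body atom in $U$. This contradicts unfoundedness.

**Step 2: every recursive atom of $R$ lies in $L_\kappa$.** By Step 1, proof trees in $P^T$ use only live rules. Their prunings are therefore proof trees in $H$. Now apply the definition of $\kappa$.

**Step 3: $\operatorname{lm}(H)\cap S\subseteq R$.** Go through the components $S'$ in order, up to $S$. Assume inductively that all non-false atoms in components before $S'$ lie in $R$.

Every live rule with head in $S'$ survives in $P^T$, and its positive body atoms outside $S'$ lie in $R$. Induction on derivations gives $\operatorname{lm}(H)\cap S'\subseteq R$.

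If $S'$ precedes $S$, we must also show that every non-false atom of $S'$ lies in $R$. A recursive one lies in $L_q\subseteq\operatorname{lm}(H)$ by the choice of $S$, and hence in $R$. A non-recursive one has a live rule, because step 2 of Lemma 5 is exhausted before each query. All positive body atoms of that rule lie in earlier components, so this atom also lies in $R$.

For $q\ge\kappa$, Steps 2 and 3 give $L_q\cap S=\operatorname{lm}(H)\cap S$. Hence $D\cap S=(V\setminus\operatorname{lm}(H))\cap S$. This is a trap, since each rule of $H$ stays within one component. So at most $\kappa$ layers are built. ∎

## 7. Proof of Theorem 3

### Statement 1 implies statement 2

By grounding and Lemma 4, a $k$-variable program can be evaluated in time $O(N^{k(2-\varepsilon)})$. This exponent is below $2k-2$ once $k>2/\varepsilon$.

### Statement 2 implies statement 1

For each $k\ge3$ we construct one $k$-variable program that simulates every ground program $P$ of size $m$, using $N=O(m^{1/(k-1)})$ constants. Put $q=k-1$.

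**A bounded-degree network.** Represent $P$ by a cyclic network of $O(m)$ gates.

- Each atom is the root of a binary OR tree over its rules. An atom with no rules is an OR gate with no inputs.
- Each rule is a binary AND tree over its literals, or a TRUE gate if it is a fact.
- Each atom is copied to its body occurrences through a binary tree of one-input OR gates.
- Each negative occurrence passes through a NOT gate.

Every gate has at most two input wires and two output wires. Let $N\ge2$ be the least power of two for which $N^q$ is at least the number of gates. Then $N^q=O(m)$. Name the gates by tuples in $[N]^q$.

Give a wire the colour $(i,j)\in\{1,2\}^2$ if it is the $i$th input of its target and the $j$th output of its source. For each colour $c$, the map from targets to sources is a partial injection. Let $D_c$ be its domain, and extend it to a permutation $\varphi_c$ of $[N]^q$.

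**Routing.** We use the classical decomposition behind Beneš networks [Be]. Every permutation $\varphi$ of $[N]^q$ is a product $f_{2q-1}\circ\dots\circ f_1$ of permutations, where $f_l$ changes only coordinate $j_l=\min(l,2q-l)$. For fixed $q$, the product can be found in time $O(N^q\log N)$, as follows.

The case $q=1$ is trivial. Otherwise write $x=(x_1,x')$ and $\varphi(x)=(y_1,y')$. The edges $x'y'$, one for each $x$, form an $N$-regular bipartite multigraph. Split it into $N$ perfect matchings by repeatedly taking alternate edges along Euler tours. Let $\gamma(x)$ be the index of the matching that contains the edge of $x$. Then $\varphi$ is the composition of three permutations,
$$(x_1,x')\mapsto(\gamma(x),x')\mapsto(\gamma(x),y')\mapsto(y_1,y').$$
Decompose the middle one recursively, separately for each value of $\gamma$.

**The program.** Apply this decomposition to each $\varphi_c$. Supply the fact $E_{c,l}(x,z)$ when the $l$th factor of $\varphi_c$ sets coordinate $j_l$ of $x$ to $z$. Also supply facts for the sets $D_c$ and the gate types. There are $O(m)$ facts, and their predicates are declared certain.

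All other predicates are closed. With $x$ a tuple of $q$ variables, the rules are
$$\begin{aligned}
w_{c,2q-1}(x)&\leftarrow g(x),\\
w_{c,l-1}(x)&\leftarrow E_{c,l}(x,z),\ w_{c,l}(x[j_l:=z])&&(1\le l\le 2q-1),\\
\mathit{in}_i(x)&\leftarrow D_c(x),\ w_{c,0}(x)&&(c=(i,j)),\\
g(x)&\leftarrow \mathit{True}(x),\\
g(x)&\leftarrow \mathit{Or}(x),\ \mathit{in}_i(x)&&(i=1,2),\\
g(x)&\leftarrow \mathit{And}(x),\ \mathit{in}_1(x),\ \mathit{in}_2(x),\\
g(x)&\leftarrow \mathit{Not}(x),\ \mathrm{not}\ \mathit{in}_1(x).
\end{aligned}$$
These rules depend only on $k$, and each has at most $q+1=k$ variables.

**Correctness.** The founded model of this program equals its well-founded model. Indeed, the certain atoms in an unfounded set are not facts, so they are false. Its closed atoms then form an unfounded set, so (F2) implies (W2).

In the least model of any reduct, $w_{c,0}(x)$ holds exactly when $g(\varphi_c(x))$ does. So $\mathit{in}_i(x)$ holds exactly when $x$ has an $i$th input and $g$ holds at its source. Consequently, in every set of the sequence (1), the input of each NOT gate agrees with the atom of $P$ that it copies.

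Once the NOT gates are fixed, the rest of the network computes the least model of the corresponding reduct of $P$. By induction, the sequence (1) for the new program, restricted to the gates that are atoms of $P$, equals the sequence (1) for $P$. The well-founded models therefore agree on those atoms.

Statement 2 now gives the well-founded model of $P$ in time
$$O\big(m\log m+N^{2k-2-\varepsilon}\big)=O\big(m\log m+m^{2-\varepsilon/(k-1)}\big).$$

### Büchi games

Consider a game in which the player wants to visit a set $B$ infinitely often. For each vertex $u$, introduce atoms $x_u$ and $y_u$, and the rule $y_u\leftarrow\mathrm{not}\ x_u$. Let $\lambda_u$ be the literal $\mathrm{not}\ y_u$ if $u\in B$, and $x_u$ otherwise.

A player vertex $v$ gets one rule $x_v\leftarrow\lambda_u$ for each successor $u$. An opponent vertex $v$ gets a single rule with head $x_v$, whose body consists of $\lambda_u$ for all successors $u$.

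On the $x$-atoms, two steps of (1) map a vertex set $Y$ to the set $\Phi(Y)$ from which the player can force a visit to $B\cap Y$ after at least one move. Also, $X_1$ corresponds to $\Phi$ applied to all vertices. So the non-false $x$-atoms form the greatest fixed point of $\Phi$, which is the winning region. The program has size linear in the game. ∎
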